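\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\A{\mathcal A}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\HH{\mathbb H}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\GL{\mathrm{GL}_2}
\def\SL{\mathrm{SL}_2}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\title[Zeros of newforms]{Equidistribution of zeros for newforms on $\GL$ whose level has many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeros of Hecke cusp forms of level one become equidistributed as the weight grows, and Soundararajan has asked for an analogue in the level aspect. We prove one that holds for every newform. If the level is squarefree, the zeros, projected to the modular curve of level one, equidistribute as soon as the weight and the number of prime factors of the level both tend to infinity, at arbitrary rates. If the weight $k$ is kept fixed, every limit measure is within
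$$O\big((\log\log k)^{-\frac12}\big)$$
of the hyperbolic measure in total variation. The main step is a bound, uniform in the level, for the proportion of zeros lying in large clusters. It comes from Wronskians of Hecke translates and does not use mass equidistribution.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic cuspidal newform of even weight $k$, level $N$ and trivial character. Its zeros in the upper half-plane $\HH$ define a measure $\nu_f$ on $Y=\SL(\Z)\backslash\HH$ by
\begin{equation}\label{defnu}
\nu_f(\psi)=\frac{12}{k\,[\SL(\Z):\Gamma_0(N)]}\sum_{\zeta\in\Gamma_0(N)\backslash\HH}\frac{\ord_\zeta(f)}{e_\zeta}\,\psi(\zeta),
\end{equation}
where $e_\zeta$ is the order of the stabilizer of $\zeta$ in $\Gamma_0(N)/\{\pm1\}$. By the valence formula $\nu_f$ has mass at most one, and it is natural to compare it with the hyperbolic probability measure $\mu$ on $Y$.

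For $N=1$, Rudnick~\cite{Rudnick}, following Shiffman and Zelditch~\cite{SZ}, showed that $\nu_f\to\mu$ as $k\to\infty$ provided the mass $y^k|f|^2$ equidistributes. This hypothesis was then established by Holowinsky and Soundararajan~\cite{HS}. An extension to number fields is due to Marshall~\cite{Marshall}, and a rate of convergence to Lester, Matom\"aki and Radziwi\l\l~\cite{LMR}.

In the level aspect, mass equidistribution on $Y$ was proved by Nelson~\cite{Nelson} for squarefree $N$ and by Nelson, Pitale and Saha~\cite{NPS} in general. Guo and Peng~\cite{GP} have recently upgraded it to locally uniform convergence of the densities. At the 2010 Arizona Winter School, Soundararajan asked whether Rudnick's theorem also has an analogue for large level. The question is recorded in~\cite[\S1.1]{Nelson} in terms of the measures~\eqref{defnu}, together with the main obstacle: mass equidistribution controls the sum of $y^k|f|^2$ over a fibre of $\Gamma_0(N)\backslash\HH\to Y$, whereas the zeros are governed by the product, which might be very small. We are not aware of any published progress on this question. Writing $\omega(N)$ for the number of distinct prime factors of $N$, we shall prove the following.

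\begin{theorem}\label{thmmain}
Let $(f_j)$ be any sequence of newforms of weight $k_j$, level $N_j$ and trivial character. Assume that $\omega(N_j)\to\infty$, and that for some $B\ge0$ all the levels satisfy
\begin{equation}\label{squarepart}
\sum_{p^2\mid N}\frac1p\le B.
\end{equation}
\begin{enumerate}
\item If $k_j\to\infty$, then $\nu_{f_j}\to\mu$ in the weak-$*$ topology.
\item If $k_j\ge k_0\ge16$ for all $j$, then every weak-$*$ limit point $\nu$ of $(\nu_{f_j})$ satisfies
$$\nu\ge\Big(1-\frac{Ce^{B/2}}{\sqrt{\log\log k_0}}\Big)\mu,$$
where $C$ is an absolute constant.
\end{enumerate}
\end{theorem}

Squarefree levels satisfy~\eqref{squarepart} with $B=0$, and $\omega(N)$ tends to infinity along a set of squarefree integers of relative density one. No form is excluded, and the weight may grow arbitrarily slowly in terms of the level.

The assumption on $\omega(N)$ is only needed in the last step of the proof. Most of the work goes into the next result, which also applies to prime levels. We say a zero $\zeta\in\HH$ of $f$ is \emph{$K$-crowded} if the hyperbolic disc of radius one about $\zeta$ in $\HH$ contains more than $Kk$ zeros of $f$, counted with multiplicity.

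\begin{theorem}\label{thmcluster}
For every $k_0\ge16$ there exists $K$ with the following property. Let $f$ be a newform of weight $k\ge k_0$ and trivial character, whose level satisfies~\eqref{squarepart}. Then the zeros of $f$ that are not $K$-crowded contribute at least
$$1-\frac{Ce^{B/2}}{\sqrt{\log\log k_0}}$$
to the mass of $\nu_f$, where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
Theorem~\ref{thmmain} is not a complete answer to Soundararajan's question. It says nothing when $\omega(N)$ stays bounded, and in fixed weight it leaves an error that is small only for large $k$. The reason for this error is that the Wronskian of $D$ forms of weight $k$ has weight $Dk+D(D-1)$, and we need the first term to dominate.
\end{remark}

The proof rests on the fact that the translates of a newform are linearly dependent. At each prime $p$ with $p^2\nmid N$, about $p$ translates of $f$ satisfy one linear relation, given by the Hecke operator or by the vanishing of the trace. Since $\sum 1/p$ diverges, using many primes at once produces a family of translates that is much larger than the dimension $D$ of its span.

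Now a large cluster of zeros forces $f$ to be very small on a large region. Each translate then has such a region, and by the expansion property of the Hecke correspondences these regions cannot all coincide. The Wronskian of the span has to be small on each of them. On the other hand, Selberg's eigenvalue bound shows that a form of weight about $Dk$ can only account for $O(D)$ such regions. This gives Theorem~\ref{thmcluster}. The remaining zeros form a measure of bounded local mass which is invariant under the $2^{\omega(N)}$ Atkin--Lehner involutions, and this invariance forces its projection to $Y$ to be uniform.

The use of Wronskians is modelled on Cartan's second main theorem~\cite{Cartan} and on its function field versions by Voloch~\cite{Voloch} and Brownawell and Masser~\cite{BM}. These results concern exact multiplicities. To detect clusters we also need a lower bound for Wronskians. Bounds of this kind on a disc appear in the work of Eremenko, Xu and Zhang~\cite{EXZ}; ours has to hold uniformly on surfaces of growing volume, and is again deduced from the spectral gap. The last step is an instance of the principle, developed by Venkatesh~\cite{Venkatesh}, that invariance and mixing together imply equidistribution.

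Note that Atkin--Lehner symmetry alone would not suffice. For squarefree $N$, the product of the forms $\eta(dz)^{24}$ over $d\mid N$ is an eigenvector of all these involutions, and it has no zero in $\HH$.

Section~\ref{analytic} contains estimates valid for arbitrary cusp forms. They are applied to newforms in Section~\ref{arithmetic}, where both theorems are proved.

\section{Bounds for Wronskians}\label{analytic}

In this section, a cusp form means a holomorphic cusp form of even weight for some principal congruence subgroup $\Gamma(n)$. No implied constant depends on $n$.

\subsection{Generalities}

\subsubsection{Averages}
We use the hyperbolic distance $d$, area $y^{-2}dx\,dy$, gradient $\nabla$ and Laplacian $\Delta=y^2(\partial_x^2+\partial_y^2)$. A function, set or measure on $\HH$ is called \emph{periodic} if it is invariant under $\Gamma(n)$ for some $n\ge3$. We write $\E$, $\Var$ and $\Pr$ for mean, variance and probability with respect to the normalized area on $\Gamma(n)\backslash\HH$. For a periodic measure $\lambda$, we let $\E[\lambda]$ be its mass on $\Gamma(n)\backslash\HH$ divided by the area. These quantities are independent of $n$ and invariant under $\GL^+(\Q)$.

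Selberg's bound $\lambda_1\ge\frac3{16}$ for congruence subgroups~\cite{Selberg} implies that
\begin{equation}\label{poincare}
\Var(\varphi)\le\tfrac{16}3\,\E|\nabla\varphi|^2
\end{equation}
for every compactly supported Lipschitz function $\varphi$ on $\Gamma(n)\backslash\HH$.

\subsubsection{Cusp forms and Wronskians}
For $g$ of weight $\kappa$ and $\alpha\in\GL^+(\Q)$ with automorphy factor $j(\alpha,z)$, put $(g|\alpha)(z)=(\det\alpha)^{\kappa/2}j(\alpha,z)^{-\kappa}g(\alpha z)$. We denote by $\|g\|$ the periodic \emph{function} $y^{\kappa/2}|g(z)|$, so that $\|g|\alpha\|=\|g\|\circ\alpha$. The Petersson product is $\langle g,h\rangle=\E[y^\kappa g\bar h]$, and it is invariant under $\GL^+(\Q)$.

If $g_1,\dots,g_r$ are linearly independent cusp forms of weight $k$, their Wronskian
$$W(g_1,\dots,g_r)=\det\big(g_j^{(i-1)}\big)$$
is a non-zero cusp form of weight $r(k+r-1)$, and its formation commutes with $g\mapsto g|\alpha$. The empty Wronskian is $1$. For any tuple $F$ of functions we have Jacobi's identity
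\begin{equation}\label{jacobi}
W\big(W(F,g),W(F,h)\big)=W(F)\,W(F,g,h).
\end{equation}

\subsubsection{Medians}
We shall measure the size of a form by a median rather than by a mean.

\begin{definition}
For a non-zero cusp form $g$ of weight $\kappa$, let $s(g)$ be the median of $\log\|g\|$, and put
$$u_g=\frac{\log\|g\|-s(g)}{\kappa}.$$
We also set $s(1)=0$.
\end{definition}

The median is unique because $\|g\|$ is continuous on a connected surface, and $s(g|\alpha)=s(g)$. For $-\infty<a<b\le\infty$ we write $\varphi_{a,b}(x)=\min\{(x-a)_+,b-a\}$, where $x_+=\max\{x,0\}$.

\begin{lemma}\label{tails}
Let $u=u_g$. Then
\begin{equation}\label{energy}
\E|\nabla\varphi_{a,b}(u)|^2=\tfrac12\,\E\,\varphi_{a,b}(u).
\end{equation}
Moreover $\E u_+\le3$, $\E u_+^2\le15$, and $\Pr(u\le-t)\le6/t$ for all $t>0$.
\end{lemma}

\begin{proof}
The function $u$ tends to $-\infty$ at the zeros of $g$ and at the cusps. Elsewhere it is smooth and $\Delta u=-\frac12$. So $\varphi=\varphi_{a,b}(u)$ is Lipschitz and compactly supported away from the zeros, and Green's formula gives
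$$\E|\nabla\varphi|^2=\E[\nabla\varphi\cdot\nabla u]=\tfrac12\E\varphi.$$
By~\eqref{poincare} we get $\Var(\varphi)\le\frac83\E\varphi$.

Take $\varphi=u_+$. It vanishes with probability at least $\frac12$, so $(\E\varphi)^2\le\frac12\E\varphi^2\le\Var(\varphi)$. Hence $\E\varphi\le\frac83$ and $\E\varphi^2\le\frac{128}9$. Next take $\varphi=\varphi_{-t,0}(u)$. It equals $t$ with probability at least $\frac12$ and vanishes where $u\le-t$. Therefore $\frac12t^2\Pr(u\le-t)\le\Var(\varphi)\le\frac83t$.
\end{proof}

In particular $\Pr(u_g\ge t)\le3/t$ and $\Pr(|u_g|\ge t)\le9/t$. It follows that for forms of weights $\kappa_1$ and $\kappa_2$ we have
\begin{equation}\label{additive}
s(g_1g_2)=s(g_1)+s(g_2)+O(\kappa_1+\kappa_2).
\end{equation}

\subsection{Upper bounds}

We begin with a version of Nevanlinna's lemma on the logarithmic derivative, proved in the classical way.

\begin{lemma}\label{logder}
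If $g_1,g_2$ are linearly independent cusp forms of weight $\kappa$, then
$$\E\Big(\log\frac{\|W(g_1,g_2)\|}{\|g_1\|\,\|g_2\|}\Big)_+\ll\kappa.$$
\end{lemma}

\begin{proof}
After scaling we may assume $s(g_1)=s(g_2)$. The ratio in the statement is $y|c'/c|$, where $c=g_2/g_1$. By the valence formula, the degree of $c$ on the compactification of $\Gamma(n)\backslash\HH$ is at most $\frac\kappa{4\pi}$ times the area. The function $|w|^{-2}(1+\log^2|w|)^{-1}$ has integral $2\pi^2$ over $\C$. Changing variables, we find that
$$Q=\frac{y^2|c'/c|^2}{1+\log^2|c|}$$
satisfies $\E Q\le\pi\kappa/2$. Now $(\log y|c'/c|)_+\le\frac12Q+\log(1+|\log|c||)$. The last term has mean $O(\log2\kappa)$, because $\Pr(|\log|c||\ge2\kappa t)\le18/t$ by Lemma~\ref{tails}.
\end{proof}

\begin{lemma}\label{blocks}
Let $F_1,\dots,F_m$ be tuples of cusp forms of weight $k$ whose concatenation consists of $D$ linearly independent forms. Then
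$$\log\|W(F_1,\dots,F_m)\|\le\sum_{j=1}^m\log\|W(F_j)\|+e,$$
where $e\ge0$ is a periodic function with $\E e\ll_Dk$.
\end{lemma}

\begin{proof}
By induction we may assume $m=2$. Let $D_1,D_2$ be the lengths of the tuples, and let $W_{a,b}$ be the Wronskian of the first $a$ entries of $F_1$ and the first $b$ entries of $F_2$. Then
$$\frac{W(F_1,F_2)}{W(F_1)W(F_2)}=\prod_{a=0}^{D_1-1}\prod_{b=0}^{D_2-1}\frac{W_{a+1,b+1}W_{a,b}}{W_{a+1,b}W_{a,b+1}}.$$
By~\eqref{jacobi} each numerator is $\pm W(W_{a+1,b},W_{a,b+1})$, so Lemma~\ref{logder} applies to each factor.
\end{proof}

\subsection{Lower bounds}

The next lemma says that two forms with a small Wronskian are nearly proportional. The point is that the same constant of proportionality works on most of the surface, however large the surface is.

\begin{lemma}\label{proportional}
If $g_1,g_2$ are linearly independent cusp forms of weight $\kappa$, there exists $a\in\C$ such that
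$$s(g_2-ag_1)+s(g_1)\le s\big(W(g_1,g_2)\big)+O(\kappa).$$
\end{lemma}

\begin{proof}
Put $W=W(g_1,g_2)$, which has weight $2\kappa+2\le4\kappa$, and $c=g_2/g_1$. Let $t\ge30$ be an absolute constant to be chosen, and set
$$\chi=\frac{\varphi_{-2t,-t}(u_{g_1})}{t}\Big(1-\frac{\varphi_{t,2t}(u_W)}{t}\Big).$$
This function takes values in $[0,1]$ and is compactly supported away from the zeros of $g_1$. By Lemma~\ref{tails} we have $\E|\nabla\chi|^2\ll1/t$ and $\Pr(\chi\ne1)\ll1/t$. Where $\chi\ne0$, we have
$$y|c'|=\frac{\|W\|}{\|g_1\|^2}\le\frac Rt,\qquad\text{with }R=t\exp\big(s(W)-2s(g_1)+12t\kappa\big).$$
For $\xi\in\C$ with $|\xi|\le1$, let $e_\xi=\exp(i\operatorname{Re}(\bar\xi c)/R)$. Then $\E|\nabla(\chi e_\xi)|^2\ll1/t$. By~\eqref{poincare} the variance of $\chi e_\xi$ is $O(1/t)$, hence so is that of $e_\xi$. In other words, for independent random points $z,z'$,
$$\E|e_\xi(z)-e_\xi(z')|^2\ll1/t.$$
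For $|w|\ge1$, the average of $|e^{i\operatorname{Re}(\bar\xi w)}-1|^2$ over $|\xi|\le1$ is bounded below by a positive constant. So averaging over $\xi$ gives $\Pr(|c(z)-c(z')|>R)\ll1/t$.

Fix $t$ so that this probability is at most $\frac1{10}$. Then there is a value $a=c(z')$ with $\Pr(|c-a|>R)\le\frac1{10}$. We also have $\Pr(u_{g_1}\ge t)\le\frac1{10}$. Hence $\|g_2-ag_1\|\le R\exp(s(g_1)+t\kappa)$ with probability at least $\frac45$, which gives the claim.
\end{proof}

\begin{lemma}\label{lower}
Let $g_1,\dots,g_D$ be an orthonormal basis of a space $U$ of cusp forms of weight $k$. Assume $s(g)\ge s_0$ for all $g\in U$ with $\langle g,g\rangle=1$. Then
$$s\big(W(g_1,\dots,g_D)\big)\ge Ds_0-O_D(k).$$
\end{lemma}

\begin{proof}
Put $W_r=W(g_1,\dots,g_r)$. For $g\in U$ outside the span of $g_1,\dots,g_r$, put
$$s_r(g)=s\big(W(g_1,\dots,g_r,g)\big)-s(W_r).$$
Let $r\ge1$, and apply Lemma~\ref{proportional} to $W_r$ and $W(g_1,\dots,g_{r-1},g)$. By~\eqref{jacobi} their Wronskian is $W_{r-1}W(g_1,\dots,g_r,g)$. Using~\eqref{additive}, we obtain $a\in\C$ such that
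$$s_{r-1}(g-ag_r)\le s_r(g)+O_D(k).$$
Starting from $g=g_{r+1}$ and iterating, we find $g'=g_{r+1}-\sum_{i\le r}a_ig_i$ with
$$s(g')\le s(W_{r+1})-s(W_r)+O_D(k).$$
Since $\langle g',g'\rangle\ge1$, we have $s(g')\ge s_0$. It remains to sum over $0\le r<D$.
\end{proof}

\section{Arithmetic computations}\label{arithmetic}

\subsection{Notations}

From now on $f$ is a newform of weight $k$, level $N$ and trivial character, with $\langle f,f\rangle=1$. Its normalized Hecke eigenvalues are real, and $|\lambda_f(p)|\le2$ by Deligne~\cite{Deligne}. For $Q\mid N$ with $(Q,N/Q)=1$ we write $Q\parallel N$, and we fix an Atkin--Lehner matrix
$$w_Q=\begin{bmatrix}Qa&b\\Nc&Qd\end{bmatrix},\qquad a,b,c,d\in\Z,\quad\det w_Q=Q.$$
Note that $w_Q\in\Gamma_0(N/Q)\diag(Q,1)$. These matrices normalize the ring of integer matrices with lower left entry divisible by $N$. Modulo scalars and $\Gamma_0(N)$, they form a group of order $2^{\omega(N)}$. By~\cite{AL} we have $f|w_Q=\pm f$, and the trace of $f$ to $\Gamma_0(N/p)$ vanishes for each $p\mid N$.

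For $(q,M)=1$, let $A_q$ be the operator on $L^2(\Gamma_0(M)\backslash\HH)$ that averages over the cosets in $\Gamma_0(M)\backslash\Gamma_0(M)\diag(q,1)\Gamma_0(M)$. These operators are self-adjoint and commute. We have $A_{qq'}=A_qA_{q'}$ for coprime $q,q'$, and
\begin{equation}\label{matrixcoeff}
\E[\psi_1(qz)\psi_2(z)]=\E[(A_q\psi_1)\psi_2].
\end{equation}
The Kim--Sarnak bound towards the Ramanujan conjecture~\cite{KS} implies (see~\cite{COU} for the deduction) that for a prime power $q$, the norm of $A_q$ on functions of mean zero is at most
\begin{equation}\label{gap}
\eta_q=\min\{1,C_1q^{-1/4}\},
\end{equation}
where $C_1$ is absolute. In particular $\eta_q$ does not depend on $M$.

Finally, $S$ will denote a finite set of primes such that $p^2\nmid N$ for all $p\in S$. We put
$$n_S=\prod_{p\in S,\ p\nmid N}p,\qquad N_S=N\prod_{p\in S,\ p\mid N}p^{-1},\qquad G_S=\prod_{p\in S}\SL(\F_p).$$
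No prime of $S$ divides $N_S$, so the reduction map $\Gamma_0(N_S)\to G_S$ is onto. Constants with a subscript $S$ depend only on the set $S$, and not on $f$, $k$ or $N$.

\subsection{The space of translates}

For $p\in S$, let $L_p$ be the set of the $p+1$ lines in the space $\F_p^2$ of row vectors. Put $I_p=L_p$ if $p\mid N$, and $I_p=L_p\cup\{*\}$ if $p\nmid N$, where $*$ stands for the whole of $\F_p^2$. The group $G_S$ acts on the right on $I_S=\prod_{p\in S}I_p$.

\begin{definition}
Let $\A_S$ be the set of integer matrices whose determinant is a positive divisor of $n_S$ and whose lower left entry is divisible by $N_S$. The \emph{index} of $\alpha\in\A_S$ is the element $(i_p)\in I_S$ defined as follows.
\begin{itemize}
\item If $p\mid N$, then $i_p$ is the span of the bottom row of $\alpha$ modulo $p$.
\item If $p\nmid N$, then $i_p$ is the row space of $\alpha$ modulo $p$.
\end{itemize}
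\end{definition}

The index induces a bijection $\Gamma_0(N)\backslash\A_S\to I_S$. Indeed, it is left invariant under $\Gamma_0(N)$. Two matrices with the same index have the same row lattice, so they differ by a left factor in $\SL(\Z)$, and this factor is upper triangular modulo $N_S$ and modulo $N/N_S$. Every index is attained by some $\diag(d,1)\gamma$ with $d\mid n_S$ and $\gamma\in\Gamma_0(N_S)$.

We may thus put $f_i=f|\alpha$ for any $\alpha$ of index $i$. Then $f_i|\gamma=f_{i\gamma}$ for $\gamma\in\Gamma_0(N_S)$. Let $U_S$ be the span of the $f_i$, which is a unitary representation of $G_S$, and let $D_S=\dim U_S$. Note that $U_\varnothing=\C f$.

For each $p$ with $p^2\nmid N$ and each $\ell\in I_p$, fix $\alpha_\ell\in\A_{\{p\}}$ of index $\ell$. Set
$$\beta_p=\frac{\sqrt p\,\lambda_f(p)}{p+1}\ \text{ if }p\nmid N,\qquad\beta_p=0\ \text{ if }p\mid N,$$
so that $\beta_p^2\le\frac89$. When $p\mid N$, terms containing the index $*$ always come with a factor $\beta_p$ and are to be omitted.

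\begin{lemma}\label{relations}
Let $p\notin S$ with $p^2\nmid N$, and write $I_{S\cup\{p\}}=I_S\times I_p$.
\begin{enumerate}
\item For each $\ell\in I_p$, the forms $f_{(i,\ell)}$ with $i\in I_S$ span $U_S|\alpha_\ell$.
\item For each $i\in I_S$ we have $\sum_{\ell\in L_p}f_{(i,\ell)}=(p+1)\beta_pf_{(i,*)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\in\A_S$ have index $i$. The matrix $\alpha$ is invertible modulo $p$, and upper triangular modulo $p$ if $p\mid N$. The same holds for $\alpha_\ell$ at each prime of $S$. It follows that $\alpha\alpha_\ell$ has index $(i\alpha_\ell,\ell)$, which gives the first claim, and that $\alpha_\ell\alpha$ has index $(i,\ell\alpha)$. The second claim is then obtained by applying $\alpha$ to the identity
$$\sum_{\ell\in L_p}f|\alpha_\ell=(p+1)\beta_pf.$$
This identity is the Hecke eigenvalue equation if $p\nmid N$, and the vanishing of the trace if $p\mid N$.
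\end{proof}

For $\ell\in I_p$, let $\Pi_\ell$ be the average over the stabilizer of $\ell$ in the factor $\SL(\F_p)$ of $G_S$. It is an orthogonal projection on $U_S$, and it only affects the component of the index at $p$. Displaying only this component, Lemma~\ref{relations} gives, for distinct lines $\ell,\ell'$,
\begin{equation}\label{averaging}
\Pi_*f_\ell=\beta_pf_*,\qquad\Pi_\ell f_{\ell'}=\frac{(p+1)\beta_pf_*-f_\ell}{p}.
\end{equation}

\begin{lemma}\label{gram}
The map $f_i\mapsto\bigotimes_pf_{i_p}$ defines an isometry from $U_S$ onto $\bigotimes_{p\in S}U_{\{p\}}$. For any $\ell_0\in L_p$, the forms $f_\ell$ with $\ell\in I_p\setminus\{\ell_0\}$ are a basis of $U_{\{p\}}$, and the eigenvalues of their Gram matrix are $\asymp_p1$. In particular,
$$D_S=\prod_{p\in S}(|I_p|-1).$$
\end{lemma}

\begin{proof}
Define a symmetric matrix $H_p$ on $I_p$ with diagonal entries $1$ and
$$H_p(\ell,*)=\beta_p,\qquad H_p(\ell,\ell')=\frac{(p+1)\beta_p^2-1}p$$
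for distinct lines $\ell,\ell'$. We claim that $\langle f_i,f_j\rangle=\prod_pH_p(i_p,j_p)$, and we argue by induction on the number of primes at which $i$ and $j$ differ. If $p$ is such a prime, we use $\langle f_i,f_j\rangle=\langle f_i,\Pi_{i_p}f_j\rangle$. When $i_p=*$, the first formula in~\eqref{averaging} removes the discrepancy at $p$ and produces the factor $\beta_p$. The case $j_p=*$ is symmetric. When $i_p$ and $j_p$ are both lines, the second formula reduces us to the previous case and to the induction hypothesis. This proves the claim, and hence the first assertion.

In $U_{\{p\}}$, the $p+1$ vectors $f_\ell-\beta_pf_*$ have squared length $1-\beta_p^2\ge\frac19$ and mutual products $-(1-\beta_p^2)/p$. So they are the vertices of a regular simplex centred at the origin. If $p\nmid N$, they are also orthogonal to the unit vector $f_*$. The remaining assertions follow.
\end{proof}

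We now check that no linear combination of translates is typically much smaller than $f$.

\begin{lemma}\label{nocancel}
If $g\in U_S$ and $\langle g,g\rangle=1$, then $s(g)\ge s(f)-O_S(k)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{gram} there is an index $i$ with $|\langle g,f_i\rangle|\gg_S1$. Let $\alpha\in\A_S$ have index $i$, and put $\Gamma_i=\alpha^{-1}\Gamma_0(N)\alpha$. This group contains the stabilizer of $i$ in $\Gamma_0(N_S)$, and in particular the kernel $\Gamma'$ of $\Gamma_0(N_S)\to G_S$. Comparing covolumes, we see that $[\Gamma_i:\Gamma']=[\Gamma_0(N):\Gamma']\le|G_S|$. Let $P$ denote the average over $\Gamma'\backslash\Gamma_i$. We claim that
\begin{equation}\label{projection}
Pg=\langle g,f_i\rangle f_i.
\end{equation}
Since $\langle Pg,f_i\rangle=\langle g,f_i\rangle$, it suffices to show that $Pf_j\in\C f_i$ for each $j$. We have $P\Pi_{i_p}=P$, so by~\eqref{averaging} we may assume that $j_p=i_p$ for all $p\in S$ dividing $N$. Let $\alpha'$ have index $j$. Then $\delta=(\det\alpha)\alpha'\alpha^{-1}$ is an integer matrix with determinant prime to $N$ and lower left entry divisible by $N$. The form $(Pf_j)|\alpha^{-1}$ is the average of $f|\delta$ over $\Gamma_0(N)$, so it is proportional to the image of $f$ under the double coset $\Gamma_0(N)\delta\Gamma_0(N)$. This double coset acts as a polynomial in the Hecke operators at primes not dividing $N$. Hence $(Pf_j)|\alpha^{-1}\in\C f$, which proves~\eqref{projection}.

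By~\eqref{projection}, wherever $\|f_i\|\ge e^{s(f)}$, one of at most $|G_S|$ translates of $\|g\|$ is at least $|\langle g,f_i\rangle|e^{s(f)}$. Thus
$$\Pr\big(\|g\|\ge|\langle g,f_i\rangle|e^{s(f)}\big)\ge\frac1{2|G_S|},$$
and we conclude using $\Pr(u_g\ge t)\le3/t$.
\end{proof}

\subsection{Small values}

\begin{definition}
Let $W_S$ be the Wronskian of an orthonormal basis of $U_S$, and put
$$h_S=\frac1k\big(s(W_S)-\log\|W_S\|\big)_+.$$
\end{definition}

The function $\|W_S\|$ does not depend on the basis. So $h_S$ is invariant under every element of $\GL^+(\Q)$ that preserves $U_S$. This applies to $\Gamma_0(N_S)$. It also applies to $w_p$ when $p\parallel N$ and $p\notin S$, because $w_p$ is then an Atkin--Lehner matrix of level $N_S$ as well, so that it normalizes $\A_S$. Note that $h_\varnothing=(-u_f)_+$.

Since $W_S$ has weight $D_S(k+D_S-1)$, Lemma~\ref{tails} gives
\begin{equation}\label{trivialtail}
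\Pr(h_S>t)\le\frac{6D_S}t\Big(1+\frac{D_S}k\Big).
\end{equation}
Our aim is to show that, as $S$ increases, the tail of $h_S$ grows faster than $D_S$. In the next two lemmas, $p\notin S$ is a prime with $p^2\nmid N$, and $T=S\cup\{p\}$.

\begin{lemma}\label{compare}
There is a periodic function $e\ge0$ with $\E e\ll_T1$ such that for every $\ell_0\in L_p$,
$$h_T+e\ge\sum_{\ell\in I_p\setminus\{\ell_0\}}h_S\circ\alpha_\ell$$
almost everywhere.
\end{lemma}

\begin{proof}
Let $F$ be an orthonormal basis of $U_S$. By Lemmas~\ref{relations} and~\ref{gram}, $F|\alpha_\ell$ is an orthonormal basis of the subspace $U_S\otimes f_\ell$ of $U_T$. The concatenation of these tuples for $\ell\ne\ell_0$ is therefore a basis of $U_T$ with Gram determinant $\asymp_T1$. Lemma~\ref{blocks} gives
\begin{equation}\label{Wineq}
\log\|W_T\|\le\sum_{\ell\ne\ell_0}\log\|W_S\|\circ\alpha_\ell+e_1,
\end{equation}
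with $e_1\ge0$ and $\E e_1\ll_Tk$. Adding the error terms for all $\ell_0$, we may take $e_1$ independent of $\ell_0$.

By Lemma~\ref{tails} we have $\E(\log\|W_S\|-s(W_S))_+\ll_Sk$. So~\eqref{Wineq} and Markov's inequality give $s(W_T)\le(|I_p|-1)s(W_S)+O_T(k)$. By induction, $s(W_S)\le D_Ss(f)+O_S(k)$ for every $S$. Lemmas~\ref{lower} and~\ref{nocancel} give the opposite inequality $s(W_S)\ge D_Ss(f)-O_S(k)$. Using these bounds for $S$ and for $T$, we obtain
$$s(W_T)=(|I_p|-1)s(W_S)+O_T(k).$$
Subtract~\eqref{Wineq} from this identity, divide by $k$, and write
$$s(W_S)-\log\|W_S\|=kh_S-\big(\log\|W_S\|-s(W_S)\big)_+.$$
The last term can be absorbed in the error, and the lemma follows.
\end{proof}

We are free to choose $\ell_0$ at each point, so omitting it is costly only where all the $h_S\circ\alpha_\ell$ with $\ell\in L_p$ are large. The next lemma limits how often this happens.

\begin{lemma}\label{expansion}
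Put $\sigma_p=\frac12(1+\eta_p)$. For $t>0$ let $\Omega=\{h_S>t\}$. Then
$$\Pr(\alpha_\ell z\in\Omega\text{ for all }\ell\in L_p)\le\sigma_p\Pr(\Omega)+\Pr(\Omega)^2.$$
\end{lemma}

\begin{proof}
Let $v=\mathbf 1_\Omega-\Pr(\Omega)$, and let $v_1$ be the average of $v\circ\alpha_\ell$ over $\ell\in L_p$. The event in question is $\{v_1+\Pr(\Omega)=1\}$, so its probability is at most $\E v_1^2+\Pr(\Omega)^2$. As $\E v^2\le\Pr(\Omega)$, it suffices to show that $\E v_1^2\le\sigma_p\E v^2$.

If $p\nmid N$, then $v_1=A_pv$ at level $N_S$, and this follows from~\eqref{gap} since $\eta_p^2\le\sigma_p$.

If $p\mid N$, then $v_1$ is the orthogonal projection of $v$ onto the $\Gamma_0(N_S/p)$-invariant functions. Put $v_2=v_1\circ w_p$, so that $v_2(z)=v_1(pz)$. Since $v\circ w_p=v$, we have $\E[v(v_1+v_2)]=2\E v_1^2$. By~\eqref{matrixcoeff} and~\eqref{gap} at level $N_S/p$, we have $\E(v_1+v_2)^2\le2(1+\eta_p)\E v_1^2$. The Cauchy--Schwarz inequality now gives the claim.
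\end{proof}

We can now improve on the bound $\Pr(u_f\le-t)\le6/t$, which holds for every cusp form.

\begin{lemma}\label{smalltail}
Put $\theta_S=\prod_{p\in S}(1+\frac1p)^{-1/2}$, and assume $D_S\le k$. Then for all $X\ge1$,
$$\int_0^X\Pr(u_f<-t)\,dt\le C_2\theta_S\log X+O_S(1),$$
where $C_2$ is absolute.
\end{lemma}

\begin{proof}
Put $J_S(X)=\E\min\{h_S,X\}=\int_0^X\Pr(h_S>t)\,dt$. We first compare $J_S$ and $J_T$ for any $S$ and $T=S\cup\{p\}$ as above. In Lemma~\ref{compare}, choose at each point the line $\ell_0$ that minimizes $h_S\circ\alpha_{\ell_0}$. Truncating, we get
$$\min\{h_T,(|I_p|-1)X\}+e\ge\sum_{\ell\in I_p}\min\{h_S\circ\alpha_\ell,X\}-\min\Big\{\min_{\ell\in L_p}h_S\circ\alpha_\ell,\,X\Big\}.$$
By Lemma~\ref{expansion}, the last term has mean at most $\sigma_pJ_S(X)+\int_0^\infty\Pr(h_S>t)^2dt$, and this integral is $O_S(1)$ by~\eqref{trivialtail}. Hence
$$J_T\big((|I_p|-1)X\big)\ge(|I_p|-\sigma_p)J_S(X)-O_T(1).$$
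Adding the primes of $S$ one at a time, we obtain
$$J_\varnothing(X)\prod_{p\in S}(|I_p|-\sigma_p)\le J_S(D_SX)+O_S(1)\le12D_S\log X+O_S(1),$$
where the second inequality uses~\eqref{trivialtail} and $D_S\le k$. Finally $|I_p|-1$ is $p$ or $p+1$, so~\eqref{gap} gives
$$\frac{D_S}{\prod_{p\in S}(|I_p|-\sigma_p)}=\prod_{p\in S}\Big(1+\frac{1-\eta_p}{2(|I_p|-1)}\Big)^{-1}\ll\theta_S.\qedhere$$
\end{proof}

\subsection{Zeros: absence of clusters}

Consider the periodic measure
$$Z=\frac{4\pi}k\sum_{\zeta\in\HH}\ord_\zeta(f)\,\delta_\zeta.$$
We have $\nu_f(\psi)=\E[\psi Z]$ and $\E[Z]\le1$, and $Z=1+2\Delta u_f$ in the sense of distributions. Let $Z_K$ be the restriction of $Z$ to the zeros that are not $K$-crowded.

For a kernel $b(z,w)$ depending only on $d(z,w)$, we write $(b*\lambda)(z)=\int_\HH b(z,w)\,d\lambda(w)$, and likewise for functions. If $b$, $\psi$ and $\lambda$ are non-negative, with $\psi$ and $\lambda$ periodic, then unfolding gives
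\begin{equation}\label{unfold}
\E[\psi\cdot(b*\lambda)]=\E[(b*\psi)\lambda].
\end{equation}

\begin{lemma}\label{clusters}
There is an absolute constant $t_0$ such that for $t\ge t_0$ and $K\ge t^5$,
$$\E[Z_K]\ge1-O\Big(t\Pr(u_f<-t)+\frac1t\Big).$$
\end{lemma}

\begin{proof}
Write $u=u_f$ and let $b=\frac1{2\pi}(\cosh d)^{-2}$. This kernel has integral one, and a direct computation gives $|\nabla b|\le2b$ and $|\Delta b|\le4b$. Put
$$V=b*u,\qquad Q=b*u_+,\qquad\rho=b*Z.$$
The function $\log\cosh\frac12d(z,\cdot)$ has Laplacian $\frac12$, so its sum with $u$ is subharmonic. The mean of $u$ on the circle of radius $r$ about $z$ is therefore at least $u(z)-\frac r2$. As $u$ is bounded above, it follows that $b*|u|$ is finite whenever $f(z)\ne0$, and that
\begin{equation}\label{submean}
V\ge u-C_3
\end{equation}
with $C_3$ absolute. Since $b(z,w)\le e^{2d(z,z')}b(z',w)$, the function $b*|u|$ is in fact locally bounded everywhere. So we may differentiate under the integral sign and integrate by parts, which gives $\rho=1+2\Delta V$. Using $b*|u|=2Q-V$, we get
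\begin{equation}\label{pointwise}
|\nabla V|\le2(2Q-V),\qquad\rho\le1+8(2Q-V).
\end{equation}
Moreover $\E Q^2\le\E u_+^2\le15$, and $V$ tends to $-\infty$ at the cusps.

Let $t\ge t_0=C_3+1$ and $\chi=\varphi_{-3t,-2t}(V)/t$. This is a compactly supported function with values in $[0,1]$. It equals $1$ outside $\Omega=\{V<-2t\}$, and $\Omega\subset\{u<-t\}$ by~\eqref{submean}. Green's formula and~\eqref{pointwise} give
\begin{align*}
\E[\chi\rho]&=\E\chi-2\,\E[\nabla\chi\cdot\nabla V]\\
&\ge1-\Pr(\Omega)-\frac8t\,\E\big[(2Q+3t)^2\mathbf 1_\Omega\big]
\ge1-O\Big(t\Pr(u<-t)+\frac1t\Big).
\end{align*}
By~\eqref{pointwise} we also have $\E[\chi\rho^2]\ll t^2$.

It remains to bound the contribution of $Z'=Z-Z_K$ to $\E[\chi\rho]$. Write $b=b'+b''$, where $b'$ is the restriction of $b$ to $d\le\log t$. The kernel $b''$ has integral $O(1/t)$, so $\E[b''*Z']\ll1/t$ by~\eqref{unfold}. If $(b'*Z')(z)>0$, then a $K$-crowded zero lies within distance $\log t$ of $z$, and hence $\rho(z)\gg Kt^{-2}\ge t^3$. As $b'*Z'\le\rho$, this shows that $b'*Z'\ll\rho^2/t^3$. Therefore $\E[\chi\cdot(b'*Z')]\ll1/t$. Altogether,
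$$\E[Z_K]=\E[b*Z_K]\ge\E[\chi\cdot(b*Z_K)]\ge\E[\chi\rho]-O(1/t).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcluster}]
Let $x=\frac13\log k_0$ and $S=\{p\le x:p^2\nmid N\}$. Then
$$D_S\le\prod_{p\le x}p^2\le16^x\le k_0\le k.$$
By Mertens' theorem and~\eqref{squarepart}, we have $\theta_S\ll e^{B/2}(\log\log k_0)^{-1/2}$.

For a given $k_0$ there are only finitely many possible sets $S$. So we can choose $X$, depending only on $k_0$, such that $\sqrt X\ge t_0+\theta_S^{-1}$ and such that the error term in Lemma~\ref{smalltail} is at most $\theta_S\log X$. That lemma then gives
$$\int_{\sqrt X}^Xt\Pr(u_f<-t)\,\frac{dt}t\ll\theta_S\log X.$$
Hence there exists $t\in[\sqrt X,X]$ with $t\Pr(u_f<-t)\ll\theta_S$. Lemma~\ref{clusters} with $K=X^5$ yields $\E[Z_K]\ge1-O(\theta_S)$, as required.
\end{proof}

\subsection{Zeros: levels with many prime factors}

We now use the Atkin--Lehner involutions.

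\begin{lemma}\label{ALvariance}
Let $\psi\in L^2(Y)$ be real-valued, and put $\Psi=2^{-\omega(N)}\sum_{Q\parallel N}\psi\circ w_Q$. Then
$$\Var(\Psi)\ll\big(\tfrac34\big)^{\omega(N)}\Var(\psi).$$
\end{lemma}

\begin{proof}
We may assume $\E\psi=0$. We have $\psi(w_Qz)=\psi(Qz)$. Since the involutions form a group, \eqref{matrixcoeff} at level one gives
$$\E\Psi^2=\E[\psi\Psi]=2^{-\omega(N)}\sum_{Q\parallel N}\E[\psi\cdot A_Q\psi]=\E\Big[\psi\cdot\Big(\prod_q\frac{1+A_q}2\Big)\psi\Big],$$
where $q$ runs over the prime powers with $q\parallel N$. By~\eqref{gap}, each factor has norm at most $1$ on functions of mean zero, and all but $O(1)$ of them have norm at most $\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
We start with the second assertion. Let $K$ be given by Theorem~\ref{thmcluster}, let $f=f_j$, and let $\psi\ge0$ be continuous and compactly supported on $Y$. For $0<r<\frac12$, let $b_r$ be the indicator function of $\{d\le r\}$, scaled to have integral one, and put $\rho_r=b_r*Z_K$.

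A disc of radius $r$ that meets the support of $Z_K$ lies in the unit disc about a zero which is not $K$-crowded. Its $Z_K$-mass is thus at most $4\pi K$, and so $\rho_r\ll Kr^{-2}$. Each $w_Q$ is an isometry of $\HH$ preserving $Z$, hence it preserves $Z_K$ and $\rho_r$. By~\eqref{unfold} and Lemma~\ref{ALvariance},
$$\E[(b_r*\psi)Z_K]=\E[\psi\rho_r]=\E[\Psi\rho_r]=\mu(\psi)\,\E[Z_K]+O_\psi\Big(Kr^{-2}\big(\tfrac34\big)^{\omega(N)/2}\Big).$$
It follows that
$$\nu_f(\psi)\ge\E[\psi Z_K]\ge\mu(\psi)\,\E[Z_K]-\sup|\psi-b_r*\psi|-O_\psi\Big(Kr^{-2}\big(\tfrac34\big)^{\omega(N)/2}\Big).$$
We let $j\to\infty$ and then $r\to0$. Since $\psi$ is uniformly continuous on $\HH$, both error terms disappear, and Theorem~\ref{thmcluster} gives the second assertion.

If $k_j\to\infty$, we may apply this with any $k_0$ after discarding finitely many terms. So every limit point $\nu$ satisfies $\nu\ge\mu$. As $\nu$ has mass at most one, we get $\nu=\mu$, which proves the first assertion.
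\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} A. O. L. Atkin and J. Lehner, \emph{Hecke operators on $\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem{Cartan} H. Cartan, \emph{Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees}, Mathematica (Cluj) \textbf{7} (1933), 5--31.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem{EXZ} A. Eremenko, Z. Xu and T. Zhang, \emph{The modified Cartan conjecture}, preprint (2026), arXiv:2609.23674.

\bibitem{GP} C. Guo and Y. Peng, \emph{Beyond quantum unique ergodicity: the level aspect}, preprint (2026), arXiv:2612.33993.

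\bibitem{HS} R. Holowinsky and K. Soundararajan, \emph{Mass equidistribution for Hecke eigenforms}, Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem{KS} H. H. Kim, \emph{Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\GL$}, with Appendix~2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{LMR} S. Lester, K. Matom\"aki and M. Radziwi\l\l, \emph{Small scale distribution of zeros and mass of modular forms}, J. Eur. Math. Soc. \textbf{20} (2018), 1595--1627.

\bibitem{Marshall} S. Marshall, \emph{Mass equidistribution for automorphic forms of cohomological type on $\GL$}, J. Amer. Math. Soc. \textbf{24} (2011), 1051--1103.

\bibitem{Nelson} P. D. Nelson, \emph{Equidistribution of cusp forms in the level aspect}, Duke Math. J. \textbf{160} (2011), 467--501.

\bibitem{NPS} P. D. Nelson, A. Pitale and A. Saha, \emph{Bounds for Rankin--Selberg integrals and quantum unique ergodicity for powerful levels}, J. Amer. Math. Soc. \textbf{27} (2014), 147--191.

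\bibitem{Rudnick} Z. Rudnick, \emph{On the asymptotic distribution of zeros of modular forms}, Int. Math. Res. Not. (2005), no.~34, 2059--2074.

\bibitem{Selberg} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math., vol.~VIII, Amer. Math. Soc., 1965, 1--15.

\bibitem{SZ} B. Shiffman and S. Zelditch, \emph{Distribution of zeros of random and quantum chaotic sections of positive line bundles}, Comm. Math. Phys. \textbf{200} (1999), 661--683.

\bibitem{Venkatesh} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010), 989--1094.

\bibitem{Voloch} J. F. Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. \textbf{16} (1985), 29--39.

\end{thebibliography}

\end{document}
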